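\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\title[Integers with $k$ prime factors]{Log-concavity of the number of integers with $k$ prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\pi_k(x)$ count the integers up to $x$ with exactly $k$ distinct prime factors. Erd\H{o}s conjectured in 1948, and Balazard proved in 1990, that $\pi_k(x)$ is unimodal in $k$ when $x$ is large. We prove that it is log-concave. In fact, for large $x$,
$$\pi_k(x)^2>\frac{k}{k-1}\,\pi_{k-1}(x)\pi_{k+1}(x)$$
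for every $k\ge2$ with $\pi_k(x)\neq0$, and the factor $k/(k-1)$ is optimal for each $k$. The same is true for squarefree integers. The proof adapts an idea that Hong and Zhang used for the Nekrasov--Okounkov polynomials.
\end{abstract}
\maketitle

\section{Introduction}
Hardy and Ramanujan \cite{HR17} based their study of the number $\omega(n)$ of distinct prime factors of $n$ on the inequality
\begin{equation}\label{eq:HR}
\pi_k(x):=\#\{n\le x:\omega(n)=k\}\ll\frac{x}{\log x}\,\frac{(L+O(1))^{k-1}}{(k-1)!},\qquad L:=\log\log x.
\end{equation}
The numbers $\pi_k(x)$ are the coefficients of the polynomial $\Pi_x(z)=\sum_{n\le x}z^{\omega(n)}$. For instance,
\begin{align*}
\Pi_{100}(z)&=1+35z+56z^2+8z^3,\\
\Pi_{1000}(z)&=1+193z+508z^2+275z^3+23z^4,\\
\Pi_{10000}(z)&=1+1280z+4097z^2+3695z^3+894z^4+33z^5.
\end{align*}
If $N_k$ is the product of the first $k$ primes, then the degree of $\Pi_x$ is
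$$K=K(x)=\max\{k:N_k\le x\}\sim\frac{\log x}{L}.$$

Erd\H{o}s \cite{Erd48} conjectured that for large $x$ the sequence $\pi_k(x)$ is \emph{unimodal}, that is, it first increases and then decreases. Sathe and Selberg \cite{Sel54} found its asymptotics for $k\ll L$, and larger $k$ were studied by Pomerance \cite{Pom85} and Hensley \cite{Hen87}. Hildebrand and Tenenbaum \cite{HT88} used a saddle point in two variables to reach $k\ll(\log x)/L^2$. In that range they showed that
\begin{equation}\label{eq:HT}
\frac{\pi_{k+1}(x)}{\pi_k(x)}=\frac{L_k}{k}\left(1+O\left(\frac{\log L_k}{L_k}\right)\right),\qquad L_k=\log\frac{\log x}{k\log(k+1)}.
\end{equation}
Their work was continued by Kerner \cite{Ker02}; see the account in \cite{Poly26}. Erd\H{o}s's conjecture was proved by Balazard \cite{Bal90a}.

Balazard's theorem and his survey \cite{Bal90b} lead to the stronger question of whether $\pi_k(x)$ is \emph{log-concave}, meaning that $\pi_k(x)^2\ge\pi_{k-1}(x)\pi_{k+1}(x)$ for all $k$. As far as we know, this has remained open. There are two difficulties. The two sides can differ by a factor of only about $1+1/k$, which for large $k$ is far below the precision of \eqref{eq:HT}. Also, when $k$ is close to $K$, the count depends on the primes in intervals too short for any known prime number theorem.

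We answer the question in a sharp form, and treat squarefree integers at the same time. From now on, $\cN$ is either the set of all positive integers or the set of squarefree ones, and $\pi_k(x)$ counts only $n\in\cN$. For $2\le k\le K-1$ put
$$R_k(x)=\frac{k-1}{k}\cdot\frac{\pi_k(x)^2}{\pi_{k-1}(x)\pi_{k+1}(x)}.$$

\begin{theorem}\label{thm:1}
If $x$ is sufficiently large, then $R_k(x)>1$ for all $2\le k\le K-1$. More precisely:

(1) For each fixed $C>0$, we have $R_k(x)-1\gg_C L^{-2}$ when $x\ge x_0(C)$ and $2\le k\le CL$.

(2) There are absolute constants $C_0,c_0>0$ such that $R_k(x)-1\ge c_0/(kL)$ when $x$ is sufficiently large and $C_0L\le k\le K-1$.
\end{theorem}

\begin{remark}
Landau's formula $\pi_k(x)\sim xL^{k-1}/((k-1)!\log x)$ gives $R_k(x)\to1$ for fixed $k$. So the factor $k/(k-1)$ cannot be increased for any $k$. The theorem says that $k\pi_{k+1}(x)/\pi_k(x)$ is strictly decreasing for $1\le k\le K$. This contains Erd\H{o}s's conjecture. It also gives, for large $x$ and all $k\geq 1$, a form of \eqref{eq:HR} that is an equality for $k=1,2$:
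$$\pi_k(x)\le\frac{\pi_1(x)}{(k-1)!}\left(\frac{\pi_2(x)}{\pi_1(x)}\right)^{k-1}.$$
\end{remark}

Our plan comes from Hong and Zhang \cite{HZ20}, who studied the coefficients of $z^kq^n$ in $\prod_m(1-q^m)^{-z-1}$. They noticed that the coefficients of $z^k$, as series in $q$, are log-concave in $k$ with a factor of about $1+1/k$ to spare. The inequality then passes to the individual coefficients, because these are very close to a sequence that is log-concave in the \emph{other} variable $n$. We apply this to the Euler product
$$G(z,s)=\sum_{n\in\cN}\frac{z^{\omega(n)}}{n^s}=\prod_p\bigl(1+zg_p(s)\bigr),$$
where $g_p(s)=1/(p^s-1)$, or $g_p(s)=p^{-s}$ in the squarefree case. Here the other variable is $\log x$. The two ingredients appear as the two terms in Lemma \ref{lem:second}. The product supplies a margin of at least $1/k$. Three neighboring counts, suitably normalized, are nearly translates of one log-concave function of $\log x$, and this supplies a further gain.

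The proof also yields an asymptotic formula that stops only $K^{1/10}$ short of the last value of $k$.

\begin{theorem}\label{thm:2}
Suppose that $x\to\infty$, $k/L\to\infty$ and $k\le K-K^{1/10}$. Let $(\rho,\sigma)$ minimize $G(\rho,\sigma)\rho^{-k}x^\sigma$ over $\rho>0$, $\sigma>1$. Let $\Delta$ be the Hessian determinant of $\log G$ at this point, in the variables $(\log\rho,\sigma)$. Then
$$\pi_k(x)\sim\frac{G(\rho,\sigma)\rho^{-k}x^\sigma}{2\pi\sigma\sqrt{\Delta}}.$$
\end{theorem}

\begin{remark}
Formulas of this type, and the use of a saddle point of $G$, are due to Hildebrand and Tenenbaum \cite{HT88}. We know Kerner's thesis only at second hand, and we claim no priority for Theorem \ref{thm:2} in the range that it covers.
\end{remark}

\section{Proof of Theorem \ref{thm:1}(1)}
This part rests on classical tools. In Lemma \ref{lem:selberg} we approximate $(k-1)!\,\pi_k(x)$ by a polynomial in $L$. In Lemma \ref{lem:newton} we show that these polynomials are log-concave in $k$, with a margin much larger than the error. Real-rootedness was used by Balazard for a related unimodality problem; see \cite{Ten13}. Constants in this section may depend on $C$.

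\subsection{A log-concave model for $\pi_k(x)$}
Define the entire function $\lambda$ and the monic polynomials $A_m$ by
$$\lambda(z)=\frac1{\Gamma(z+1)}\prod_p\bigl(1+zg_p(1)\bigr)\Bigl(1-\frac1p\Bigr)^z,\qquad \lambda(z)e^{uz}=\sum_{m\ge0}A_m(u)\frac{z^m}{m!}.$$
We use two results of Selberg \cite{Sel54}; see also \cite[\S7.4]{MV07}. Uniformly for bounded complex $z$,
\begin{equation}\label{eq:sel1}
\sum_{k\geq 0}\pi_k(x)z^k=z\lambda(z)\,x(\log x)^{z-1}+O\bigl(x(\log x)^{\Re z-2}\bigr),
\end{equation}
and uniformly for $1\le k\ll L$,
\begin{equation}\label{eq:sel2}
\pi_k(x)=\frac{x}{\log x}\frac{L^{k-1}}{(k-1)!}\left(\lambda\Bigl(\frac{k-1}{L}\Bigr)+O\Bigl(\frac{k}{L^2}\Bigr)\right).
\end{equation}

\begin{lemma}\label{lem:selberg}
For large $x$ and $1\le k\le CL+1$, we have $A_{k-1}(L)\asymp L^{k-1}$ and
$$(k-1)!\,\pi_k(x)=\frac{x}{\log x}A_{k-1}(L)\left(1+O\Bigl(\frac{L}{\log x}\Bigr)\right).$$
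\end{lemma}
\begin{proof}
Apply Cauchy's formula to \eqref{eq:sel1} on the circle $|z|=k/L$. Since $(k-1)!\,e^kk^{-k}\ll1$, we get
$$(k-1)!\,\pi_k(x)=\frac{x}{\log x}\left(A_{k-1}(L)+O\Bigl(\frac{L^k}{\log x}\Bigr)\right).$$
The function $\lambda$ is positive on $[0,\infty)$, so comparison with \eqref{eq:sel2} gives both claims.
\end{proof}

\begin{lemma}\label{lem:newton}
For large $x$ and $2\le k\le CL$, we have
$$A_{k-1}(L)^2-A_{k-2}(L)A_k(L)\gg L^{-4}A_k(L)^2.$$
\end{lemma}
\begin{proof}
We have $A_k(u)=\lambda(d/du)u^k$. By the product formula for $1/\Gamma$, the function $\lambda$ is a locally uniform limit of finite products of factors $1+az$ and $e^{az}$ with $a$ real. The operators $1+a\,d/du$ and real translations preserve real-rootedness. Hence the roots $r_1,\dots,r_k$ of $A_k$ are real.

Write $\log\lambda(z)=c_1z-c_2z^2/2+\cdots$, where $c_2=\zeta(2)+\sum_pg_p(1)^2>0$. Then
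$$A_k(u)=(u+c_1)^k-c_2\binom k2(u+c_1)^{k-2}+\cdots,$$
so $\sum(r_i+c_1)=0$ and $\sum(r_i+c_1)^2=c_2k(k-1)$. It follows that
$$|r_i|\ll L,\qquad\sum_{i<j}(r_i-r_j)^2=c_2k^2(k-1).$$
Since $A_k(L)\ne0$, we may put $a_i=1/(L-r_i)$, and then $|a_i-a_j|\gg L^{-2}|r_i-r_j|$. Finally, $A_m'=mA_{m-1}$ gives
$$\frac{A_{k-1}(L)^2-A_{k-2}(L)A_k(L)}{A_k(L)^2}=\frac{(\sum_i a_i)^2}{k^2}-\frac{2\sum_{i<j}a_ia_j}{k(k-1)}=\frac{\sum_{i<j}(a_i-a_j)^2}{k^2(k-1)}\gg L^{-4}.$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}(1)}
Lemma \ref{lem:selberg} gives $A_k(L)\asymp L^2A_{k-2}(L)$ and
$$R_k(x)=\frac{A_{k-1}(L)^2}{A_{k-2}(L)A_k(L)}\left(1+O\Bigl(\frac L{\log x}\Bigr)\right).$$
By Lemma \ref{lem:newton}, the first factor is at least $1+cL^{-2}$ for some $c>0$. As $L/\log x=o(L^{-2})$, the result follows. \qed

\section{Proof of Theorem \ref{thm:1}(2)}
We first write $\pi_k(x)$ as an expectation over a random integer that depends on two parameters $\sigma$ and $y$. When $\sigma\le y^{0.45}$, we estimate its moments in Lemma \ref{lem:moments} and its characteristic function in Lemma \ref{lem:decay}. These lead to the main inequality, Lemma \ref{lem:second}. When $\sigma>y^{0.45}$, the margin is so large that crude bounds suffice, as we show in Lemma \ref{lem:top}.

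Throughout the section we fix a sequence of pairs $(x,k)$ with
\begin{equation}\label{eq:seq}
x\to\infty,\qquad k/L\to\infty,\qquad k\le K-1.
\end{equation}
Limits are taken along this sequence. We freely discard finitely many terms and pass to subsequences. Implied constants, and positive constants called $c$, may depend on the subsequence but not on its terms.

\subsection{A probabilistic formula for $\pi_k(x)$}
For $\sigma>1$ and $y>0$, let $\n\in\cN$ be random with
$$\PP(\n=n)=\frac{y^{\sigma\omega(n)}n^{-\sigma}}{G(y^\sigma,\sigma)}.$$
By the Euler product, we may write $\n=\prod_pp^{B_p(1+M_p)}$, with all the variables $B_p,M_p$ independent. Here $B_p\in\{0,1\}$ has mean
$$q_p=\frac{y^\sigma g_p(\sigma)}{1+y^\sigma g_p(\sigma)},$$
and $\PP(M_p=j)=(1-p^{-\sigma})p^{-j\sigma}$ for $j\ge0$, except that $M_p=0$ in the squarefree case. Put $\xi_p=\log(p/y)$ and $v_p=q_p(1-q_p)$. Since $p^{-\sigma}\le g_p(\sigma)\le2p^{-\sigma}$, we have
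\begin{equation}\label{eq:qv}
q_p\asymp\min(1,e^{-\sigma\xi_p}),\qquad q_p\le 2y/p,\qquad v_p\asymp e^{-\sigma|\xi_p|}.
\end{equation}
Define
\begin{equation}\label{eq:P}
P_j=\E\bigl[(\n/x)^\sigma;\ \n\le x,\ \omega(\n)=j\bigr]=\frac{y^{\sigma j}x^{-\sigma}}{G(y^\sigma,\sigma)}\,\pi_j(x).
\end{equation}
For every choice of $\sigma$ and $y$, we then have
\begin{equation}\label{eq:RP}
R_k(x)=\frac{k-1}{k}\cdot\frac{P_k^2}{P_{k-1}P_{k+1}}.
\end{equation}

\begin{lemma}\label{lem:saddle}
For each $\sigma>1$ there is a unique $y=y(\sigma)$ with $\E\,\omega(\n)=k$. Let $m(\sigma)$ be the corresponding value of $\E\log\n$.

(1) We have $y(\sigma)\asymp k\log k$ uniformly for $\sigma\ge2$.

(2) With $k$ fixed, $m$ is continuous, $m(\sigma)\to\infty$ as $\sigma\to1$, and $m(\sigma)\to\log N_k$ as $\sigma\to\infty$.

(3) There is a $\sigma$ with $m(\sigma)=\log x$, and it satisfies $y(\sigma)\gg k/L$.
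\end{lemma}
\begin{proof}
The sum $\sum_pq_p$ is continuous in $(\sigma,y)$ and increases strictly from $0$ to $\infty$ with $y$. So $y(\sigma)$ is well defined and continuous, and so is $m(\sigma)$. For $\sigma\ge2$, \eqref{eq:qv} gives
$$\sum_{p\le y}1\ll k\ll\sum_{p\le y}1+y^2\sum_{p>y}p^{-2}.$$
As $k$ is large, Chebyshev's bounds give $k\asymp y/\log y$, which proves (1).

Let $\sigma\to1$. Since $\sum1/p$ diverges, $y(\sigma)\to0$, and so every $q_p\to0$. As $\sum q_p=k$, we get $m(\sigma)\ge\sum q_p\log p\to\infty$. Now let $\sigma\to\infty$. By (1) we have $q_p\ll_kp^{-2}$, so dominated convergence applies. For $p<p'$, the ratio of $q_p/(1-q_p)$ to $q_{p'}/(1-q_{p'})$ tends to infinity. Thus every limit point of $(q_p)_p$ is nonincreasing, has at most one entry outside $\{0,1\}$, and has sum $k$. It must be the indicator of the first $k$ primes. Also $\E M_p\to0$ uniformly in $p$, so (2) follows.

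Since $N_k<x$, part (2) gives a solution of $m(\sigma)=\log x$. For this solution, $\sum_{p>x}q_p\le m(\sigma)/\log x=1$. Hence $k\le1+2y\sum_{p\le x}1/p$, which proves (3).
\end{proof}

We call the pair $(\sigma,y)$ in (3) the \emph{saddle point}. By \eqref{eq:seq}, it has $y\to\infty$. Until the end of \S\ref{sec:second}, we work at the saddle point and assume that
\begin{equation}\label{eq:bulk}
\sigma\le y^{0.45}.
\end{equation}

\subsection{Estimates for the moments}
Put
$$\ell=\frac1{\sigma-1},\qquad h=\min(1,\ell),\qquad\kappa=\frac{\log y}{\ell},\qquad w=\frac{y}{1+\kappa},\qquad V=\sum_pv_p.$$
Then $1\le\sigma h\le2$, $h\ge y^{-0.45}$, and $w\gg hy/\log y\ge y^{1/2}$. Moreover $V\le\sum q_p=k$. Define
$$\eta_p=\frac{\xi_p+M_p\log p}{\ell},\qquad Z_p=B_p\eta_p-q_p\E\eta_p,\qquad Z=\sum_pZ_p,\qquad W=\omega(\n)-k.$$
The variables $W$ and $Z$ have mean zero, $\E W^2=V$, and
\begin{equation}\label{eq:logn}
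\log(\n/x)=\ell(Z+\kappa W).
\end{equation}

We need two facts about primes. By the Brun--Titchmarsh inequality \cite[\S3.2]{MV07}, an interval of length $H\ge2$ contains $O(H/\log H)$ primes. By Baker, Harman and Pintz \cite{BHP01}, the interval $(Y,Y+Y^{0.525}]$ contains $\gg Y^{0.525}/\log Y$ primes for all large $Y$. We use these to compare the measure $\nu=\sum_pv_p\delta_{\xi_p}$ with the density
$$f(\xi)=\frac{ye^{-\xi/\ell}}{\xi+\log y}\qquad(\xi\ge0).$$

\begin{lemma}\label{lem:density}
Let $J=(a,a+b]$ with $a\ge0$. If $b\ge(ye^a)^{-2/3}$, then $\nu(J)\ll\int_Jf$. If $b\ge h$, then $\nu(J)\asymp\int_Jf$. In particular, $\nu((\ell,2\ell])\asymp w$.
\end{lemma}
\begin{proof}
If $b>h$, cut $J$ into pieces with lengths in $[h/2,h]$; otherwise leave it whole. On a piece $(a',a'+b']$ we have $v_p\asymp e^{-\sigma a'}$ and $f\asymp f(a')$. Put $Y=ye^{a'}$. The piece corresponds to the primes in $(Y,Ye^{b'}]$, an interval of length $\asymp b'Y\ge Y^{1/3}$. It contains $O(b'Y/\log Y)$ primes. If $b'\ge h/2$, its length is $\gg Y^{0.55}$, so it contains $\gg b'Y/\log Y$ primes. Since $e^{-\sigma a'}Y/\log Y=f(a')$, the lemma follows.
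\end{proof}

\begin{lemma}\label{lem:moments}
For $j=1,2,3$, we have
\begin{equation}\label{eq:mom}
\sum_pv_p|\xi_p/\ell|^j+\sum_pv_p\E|\eta_p|^j+\sum_p\E|Z_p|^j\ll w.
\end{equation}
Furthermore, $\sum_{p\le y}v_p\ll w$ and
\begin{equation}\label{eq:cov}
V\asymp y\log(1+1/\kappa),\qquad w\ll V\ll wL,\qquad|\E WZ|\ll w,\qquad\E WZ+\kappa V\gg y.
\end{equation}
\end{lemma}
\begin{proof}
For an integer $i\ge0$, the primes with $-(i+1)h<\xi_p\le-ih$ lie in an interval of length $hy$ and have $v_p\ll e^{-i}$. So for $0\le j\le3$,
$$\sum_{p\le y}v_p|\xi_p|^j\ll\frac{h^{j+1}y}{\log y}\ll w\ell^j.$$
For $p>y$ we apply Lemma \ref{lem:density} to intervals of length $h$. When $j\ge1$, this gives
$$\sum_{p>y}v_p\xi_p^j\ll\int_0^\infty(\xi+h)^jf(\xi)\,d\xi\ll y\min\Bigl(\ell^j,\frac{\ell^{j+1}}{\log y}\Bigr)\ll w\ell^j.$$
It also gives
$$\sum_{p>y}v_p\asymp y\int_0^\infty\frac{e^{-u}}{u+\kappa}\,du\asymp y\log(1+1/\kappa)\ge w.$$
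This proves the first bound in \eqref{eq:mom}, the estimate for $V$, and $w\ll V$.

Next, $\E M_p^j\ll p^{-\sigma}$ for $j=1,2,3$. The sum $\sum_pq_pp^{-\sigma}(\log p)^j$ is $O(2^{-\sigma})$ if $\sigma\ge2$, and is $O(\log^3y)$ if $\sigma\le2$ by \eqref{eq:qv}. In both cases,
$$\sum_pq_p\E(M_p\log p)^j\ll w\ell^j.$$
Now $v_p\le q_p$ and $\E|B_p-q_p|^j\le2v_p$, while
$$\ell Z_p=(B_p-q_p)\xi_p+(B_pM_p-\E B_pM_p)\log p.$$
The rest of \eqref{eq:mom} follows, and so does $|\E WZ|\le\sum\E|Z_p|\ll w$.

Finally,
$$\E WZ+\kappa V=\sum_pv_p(\E\eta_p+\kappa)\ge\frac1\ell\sum_pv_p\log p\ge(1+\kappa)\,\nu((\ell,2\ell])\gg y.$$
Since $\sum v_p\log p\le\log x$, this also shows that $1/\kappa\le\ell\le\log x$. Therefore $V/w\asymp(1+\kappa)\log(1+1/\kappa)\ll L$.
\end{proof}

\subsection{An integral formula for $P_{k-1}$, $P_k$ and $P_{k+1}$}
After passing to a subsequence, we are in one of two cases.
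\begin{itemize}
\item[(A)] $\kappa\to0$. Then $\sigma\to1$, $h=1$, $w\sim y$, and $V/w\asymp\log(1/\kappa)\to\infty$. We put $\tau_0=\kappa^{-1/2}$.
\item[(B)] $\kappa\gg1$. Then $V\asymp w$ and $\ell\ll\log y$. We put $\tau_0=1$.
\end{itemize}
In either case, let
$$T=\begin{cases}V^3&\text{if }\sigma<1.1,\\ y(\log y)^{-3/2}&\text{if }\sigma\ge1.1.\end{cases}$$
Note that $\tau_0\le\ell T$. By \eqref{eq:cov} we have $\log\ell\le\log\log y+O(V/y)$, and so
\begin{equation}\label{eq:logs}
\log(\ell TV)=o(V).
\end{equation}

Let $\Phi(\theta,\tau)=\E e^{i\theta W+i\tau Z}$. This is a product of characteristic functions, one for each prime. The events $B_p=0$ and $(B_p,M_p)=(1,0)$ have probabilities $1-q_p$ and at least $q_p/2$. So the squared modulus of the factor at $p$ is at most $1-v_p(1-\cos(\theta+\tau\xi_p/\ell))$. Thus
\begin{equation}\label{eq:Q}
|\Phi(\theta,\tau)|\le e^{-Q(\theta,\tau)/2},\qquad Q(\theta,\tau)=\int\bigl(1-\cos(\theta+t\xi)\bigr)\,d\nu(\xi),\qquad t=\tau/\ell.
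\end{equation}
We keep the notation $t=\tau/\ell$ in this subsection.

\begin{lemma}\label{lem:block}
Let $J=(a,a+b]$, where $a\ge0$ and $h\le b\le\min(\ell,a+\log y)$. If $|t|\le(ye^a)^{1/2}$, then for all $\theta$,
$$Q(\theta,\tau)\gg\nu(J)\min(1,t^2b^2).$$
\end{lemma}
\begin{proof}
Assume $t\ne0$, and let $\delta=\delta_0\min(1,|t|b)$ for a small constant $\delta_0>0$. Call $\xi\in J$ bad if $\theta+t\xi$ is within $\delta$ of $2\pi\mathbb Z$. The bad points are covered by $O(1+|t|b)$ subintervals of $J$ of length $2\delta/|t|$. This length exceeds $(ye^a)^{-2/3}$ for large $y$. Since $f$ varies by a bounded factor on $J$, Lemma \ref{lem:density} shows that the bad set has measure
$$\ll(1+|t|b)\frac{\delta}{|t|b}\,\nu(J)\ll\delta_0\,\nu(J).$$
For $\delta_0$ small this is at most $\nu(J)/2$. On the rest of $J$ the integrand in \eqref{eq:Q} is $\gg\delta^2$.
\end{proof}

\begin{lemma}\label{lem:decay}
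For $|\theta|\le\pi$, we have
$$|\Phi(\theta,\tau)|\le\begin{cases}e^{-cV\theta^2}(1+\tau^2)^{-cw}&\text{if }|\tau|\le\tau_0,\\ (\ell T)^{-1}V^{-10}&\text{if }\tau_0\le|\tau|\le\ell T.\end{cases}$$
\end{lemma}
\begin{proof}
Lemma \ref{lem:block} with $J=(\ell,2\ell]$ gives
\begin{equation}\label{eq:Q1}
Q(\theta,\tau)\gg w\min(1,\tau^2)\qquad(|t|\le y^{1/2}).
\end{equation}
This range includes $|\tau|\le1$. Also $Q(0,\tau)\ll w\tau^2$ by \eqref{eq:mom}. Hence, for $|\tau|\le1$,
\begin{equation}\label{eq:Q2}
Q(\theta,\tau)\gg w\log(1+\tau^2)\gg Q(0,\tau).
\end{equation}

Consider case (A), with $1\le|\tau|\le\ell T$. Here $y\le V\ll y\log(1/\kappa)$, so $\ell/\tau_0=\kappa^{-1/2}\log y\ge6\log V$. Take the disjoint intervals $J=(b,2b]$ with $b=2^{-i}\ell$, where $i$ runs over the integers with $1\le2^i\le\min(|\tau|,\tau_0)$. Each has $\nu(J)\asymp w$, $|t|b\ge1$ and $(ye^b)^{1/2}\ge V^3\ge|t|$. The proof of Lemma \ref{lem:block} uses only the part of $Q$ that comes from $J$, so we may add the contributions:
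\begin{equation}\label{eq:Q3}
Q(\theta,\tau)\gg w\log\bigl(1+\min(|\tau|,\tau_0)\bigr).
\end{equation}
In the other direction, Lemmas \ref{lem:density} and \ref{lem:moments} give
$$Q(0,\tau)\ll w+y\int_0^\infty\min(1,\tau^2u^2)e^{-u}\,\frac{du}{u}\ll w\log(1+\tau^2).$$
Thus \eqref{eq:Q2} holds for all $|\tau|\le\tau_0$, in both cases.

The inequality $1-\cos\theta\le2(1-\cos(\theta+u))+2(1-\cos u)$ gives $V\theta^2\ll Q(\theta,\tau)+Q(0,\tau)$. Together with \eqref{eq:Q2}, this proves the first bound of the lemma.

In case (A), \eqref{eq:Q3} gives $Q\gg V$ for $\tau_0\le|\tau|\le\ell T$, and the second bound follows from \eqref{eq:logs}. In case (B) we have $\ell TV^{10}\le y^{O(1)}$, so it is enough to show that $Q\gg y^{1/3}$. By \eqref{eq:Q1} we may assume that $y^{1/2}\le|t|\le T$.

If $\sigma<1.1$, then $T\ll y^3$. Lemma \ref{lem:block} with $a=6\log y$ and $b=1$ gives $Q\gg y^{0.4}/\log y$.

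If $\sigma\ge1.1$, put $\delta=\delta_0/\log y$. Since $|t|h\ge1$, the number of \emph{integers} $n\in(y,ye^h]$ for which $\theta+t\log(n/y)$ is within $\delta$ of $2\pi\mathbb Z$ is
$$\ll|t|h\Bigl(\frac{\delta y}{|t|}+1\Bigr)\le\bigl(\delta_0+o(1)\bigr)\frac{hy}{\log y}.$$
The interval contains $\gg hy/\log y$ primes, each with $v_p\asymp1$. For a small constant $\delta_0$, at least half of them are not among these integers. Hence $Q\gg hy/\log^3y\gg y^{1/3}$.
\end{proof}

We now rescale. Write $\theta=\alpha/\sqrt V$ and $\tau=\beta/\sqrt w$, and define
$$\Psi(\alpha,\beta)=\frac{\Phi(\theta,\tau)}{1-i\tau/(\sigma\ell)}\,\one_{|\theta|\le\pi,\ |\tau|\le\tau_0},\qquad I_j=4\pi^2\sigma\ell\sqrt{Vw}\,P_{k+j}.$$
The quantity $(1+\beta^2/w)^w$ increases with $w$, and $w\to\infty$. So Lemma \ref{lem:decay} gives, for each fixed $N$,
\begin{equation}\label{eq:dom}
|\Psi(\alpha,\beta)|\ll_N(1+|\alpha|+|\beta|)^{-N}.
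\end{equation}

\begin{lemma}\label{lem:perron}
For $j\in\{-1,0,1\}$, we have
$$I_j=\iint\Psi(\alpha,\beta)e^{-ij(\theta-\kappa\tau)}\,d\alpha\,d\beta+\begin{cases}o(V^{-2})&\text{in case (A)},\\ o(\min(1,\kappa^2/w))&\text{in case (B)}.\end{cases}$$
\end{lemma}
\begin{proof}
For real $u$ we have the truncated Perron formula
$$e^{\sigma u}\one_{u\le0}=\frac1{2\pi}\int_{-T}^T\frac{e^{itu}}{\sigma-it}\,dt+O\Bigl(\frac1{1+T|u|}\Bigr),$$
with an absolute constant. Indeed, for $T|u|\ge1$ one integrates the tails by parts, and for $T|u|\le1$ the integral is bounded because $|e^{itu}-1|\le|tu|$.

Take $u=U:=\log(\n/x)$ and average over the event $W=j$. By \eqref{eq:logn},
$$\phi_j(t):=\E[e^{itU};W=j]=\frac1{2\pi}\int_{-\pi}^\pi\Phi(\theta,\tau)e^{-ij(\theta-\kappa\tau)}\,d\theta.$$
The range $|\tau|\le\tau_0$ gives the stated integral. By Lemma \ref{lem:decay}, the range $\tau_0\le|\tau|\le\ell T$ contributes $O(V^{-9})$ to $I_j$.

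For the error term, let $J$ be any interval of length $1/T$. Majorizing $\one_J$ by a multiple of a Fej\'er kernel and using Lemma \ref{lem:decay}, we get
$$\PP(W=j,\ U\in J)\ll\frac1T\int_{-T}^T|\phi_j(t)|\,dt\ll\mu:=\frac1{\ell T\sqrt{Vw}}.$$
Cover the range $T|U|\le1/\mu$ by such intervals, and bound the rest trivially. This gives
$$\E\bigl[(1+T|U|)^{-1};W=j\bigr]\ll\mu\log(1/\mu).$$
The total error in $I_j$ is therefore
$$\ll\frac{\sigma\log(\ell TV)}{T}+V^{-9}.$$

If $\sigma<1.1$, this is $o(V^{-2})$ by \eqref{eq:logs}. That suffices in both cases, since $\min(1,\kappa^2/w)\gg1/V$ in case (B). If $\sigma\ge1.1$, we are in case (B), and the first term is $O(\sigma(\log y)^{5/2}/y)$. This tends to zero by \eqref{eq:bulk}. It is also $o(\kappa^2/w)$, because $\kappa^2/w\ge\kappa^3/y\gg\sigma^3(\log y)^3/y$.
\end{proof}

\subsection{The second difference}\label{sec:second}
By Lemma \ref{lem:moments}, we may assume that $\E Z^2/w\to d$ and $\E WZ/\sqrt{Vw}\to r$. The third absolute moments of the summands of $W/\sqrt V$ and $Z/\sqrt w$ add up to $O(w^{-1/2})$, and $\sigma\ell\ge1$. So Lyapunov's theorem gives the pointwise limit
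\begin{equation}\label{eq:clt}
\Psi(\alpha,\beta)\to\Psi_\infty(\alpha,\beta)=\exp\bigl(-\tfrac12(\alpha^2+2r\alpha\beta+d\beta^2)\bigr).
\end{equation}
By \eqref{eq:dom}, we have $d>r^2$, and the convergence also holds in $L^1$ with any polynomial weight. In particular,
\begin{equation}\label{eq:I0}
I_0\to\frac{2\pi}{\sqrt{d-r^2}}.
\end{equation}
Separate asymptotics for $I_{-1}$, $I_0$ and $I_1$ are not precise enough, so we take their second difference under the integral sign.

\begin{lemma}\label{lem:second}
Assume \eqref{eq:bulk}. Along a subsequence, we have
$$D:=2-\frac{P_{k-1}+P_{k+1}}{P_k}\ge\frac1V+\frac{cw}{V^2}.$$
\end{lemma}
\begin{proof}
Up to the error term in Lemma \ref{lem:perron},
\begin{equation}\label{eq:D}
I_0D=2I_0-I_{-1}-I_1=\iint\Psi(\alpha,\beta)\cdot4\sin^2\Bigl(\frac{\theta-\kappa\tau}{2}\Bigr)\,d\alpha\,d\beta.
\end{equation}

\emph{Case (B).} Write $\theta-\kappa\tau=a\alpha-b\beta$, where $a=V^{-1/2}$ and $b=\kappa w^{-1/2}$. Put $s^2=a^2+b^2$. Under the Gaussian density proportional to $\Psi_\infty$, the variance of $a\alpha-b\beta$ is
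$$\Sigma=a^2+\frac{(ra+b)^2}{d-r^2}.$$
By \eqref{eq:cov} and $V\asymp w$,
$$ra+b=\frac{\E WZ+\kappa V}{V\sqrt w}+o(a)\gg\frac{1+\kappa}{\sqrt w}\gg s.$$
Thus $\Sigma\ge1/V+cs^2$. We may assume that $s\gg1$ or that $s\to0$. If $s\gg1$, then $L^1$ convergence in \eqref{eq:clt} gives $D=2-2e^{-\Sigma/2}+o(1)\gg1$. If $s\to0$, we expand the sine in \eqref{eq:D} and get $D=\Sigma+o(s^2)$. Since $s^2\ge1/V\gg w/V^2$, the lemma holds either way.

\emph{Case (A).} Here the gain is of smaller order than $1/V$, so we need a finer expansion. Put $\eps=\sqrt{w/V}$. Then $\eps\to0$ and $1/V=o(\eps^2)$. Since $\eps^{-2}\asymp\log(1/\kappa)$, the number $\kappa$ is smaller than any fixed power of $\eps$. Consequently
$$4V\sin^2\Bigl(\frac{\theta-\kappa\tau}{2}\Bigr)=\alpha^2+o(\eps^2)(1+|\alpha|+|\beta|)^4.$$
Let $\mathcal B$ be the square $|\alpha|,|\beta|\le\eps^{-1/4}$. On $\mathcal B$ we have $\theta=o(1)$ and $|\tau|\le\tau_0$. From \eqref{eq:dom}, \eqref{eq:D} and Lemma \ref{lem:perron}, we obtain
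\begin{equation}\label{eq:VD}
I_0(VD-1)=\iint_{\mathcal B}\Psi(\alpha,\beta)(\alpha^2-1)\,d\alpha\,d\beta+o(\eps^2).
\end{equation}

Put $\zeta_p=\E e^{i\tau\eta_p}$. The factor of $\Phi$ at $p$ is
$$\bigl(1+q_p(e^{i\theta}\zeta_p-1)\bigr)\exp\bigl(-iq_p(\theta+\tau\E\eta_p)\bigr).$$
If $q_p\le1/4$, then $|1+q_p(\zeta-1)|\ge1/2$ on the whole disc $|\zeta|\le1$. If $q_p>1/4$, the same bound holds on $|\zeta-1|\le1/2$. In the latter case $p<8y$, so $|\zeta_p-1|\ll\kappa|\tau|=o(1)$ on $\mathcal B$. Therefore no factor vanishes on $\mathcal B$, and
$$\partial_\theta\log\Phi=i\sum_pv_pH_p(e^{i\theta}\zeta_p),\qquad H_p(\zeta)=\frac{\zeta-1}{1+q_p(\zeta-1)}.$$
The first three derivatives of $H_p$ are uniformly bounded on the relevant disc, and $H_p(1)=0$. Hence
\begin{align*}
H_p(e^{i\theta}\zeta_p)&=H_p(\zeta_p)+H_p(e^{i\theta})+O(|\theta||\zeta_p-1|)\\
&=H_p(\zeta_p)+i\theta-\tfrac12(1-2q_p)\theta^2+O\bigl(|\theta||\zeta_p-1|+|\theta|^3\bigr).
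\end{align*}
By \eqref{eq:mom}, $\sum v_p|\zeta_p-1|\ll w|\tau|$. We sum over $p$ and integrate in $\theta$ to get
$$\Psi(\alpha,\beta)=\Psi(0,\beta)\exp\left(-\frac{\alpha^2}2+i\eps\alpha F(\beta)-i\gamma\alpha^3+O\Bigl(\frac{\sqrt w\,|\beta|\alpha^2+\alpha^4}{V}\Bigr)\right),$$
where
$$F(\beta)=\frac1{\sqrt w}\sum_pv_pH_p(\zeta_p)\ll|\beta|,\qquad\gamma=\frac{\sum_pv_p(1-2q_p)}{6V^{3/2}}=o(\eps).$$
Note that $\sqrt w/V=o(\eps^2)$. On $\mathcal B$, every term in the exponent after the first is $o(1)$. So
$$\Psi(\alpha,\beta)=\Psi(0,\beta)e^{-\alpha^2/2}\Bigl(1+i\eps\alpha F(\beta)-i\gamma\alpha^3-\tfrac12\eps^2\alpha^2F(\beta)^2+o(\eps^2)(1+|\alpha|+|\beta|)^{12}\Bigr).$$
We insert this into \eqref{eq:VD}. The terms that are odd in $\alpha$ vanish. For the others we use
$$\int_{\mathbb R}(\alpha^2-1)e^{-\alpha^2/2}\,d\alpha=0,\qquad\int_{\mathbb R}(\alpha^2-1)\alpha^2e^{-\alpha^2/2}\,d\alpha=2\sqrt{2\pi},$$
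in which the range $|\alpha|>\eps^{-1/4}$ contributes $o(\eps^2)$. The result is
$$I_0(VD-1)=-\sqrt{2\pi}\,\eps^2\int_{|\beta|\le\eps^{-1/4}}\Psi(0,\beta)F(\beta)^2\,d\beta+o(\eps^2).$$

Since $\kappa V=o(w)$, \eqref{eq:cov} lets us assume that $\E WZ/w\to\varrho>0$. We have $H_p(\zeta_p)=i\tau\E\eta_p+O(\tau^2\E\eta_p^2)$ and $\sum v_p\E\eta_p=\E WZ$. So \eqref{eq:mom} gives $F(\beta)\to i\varrho\beta$ for each fixed $\beta$. Also $r=0$, because $|\E WZ|\ll w=o(\sqrt{Vw})$. Dominated convergence and \eqref{eq:I0} now give
$$\frac{VD-1}{\eps^2}\to\frac{\sqrt d}{2\pi}\cdot\sqrt{2\pi}\,\varrho^2\int_{\mathbb R}\beta^2e^{-d\beta^2/2}\,d\beta=\frac{\varrho^2}{d}>0,$$
which is the required bound.
\end{proof}

\subsection{The last values of $k$}
We now drop the assumption \eqref{eq:bulk}. No information on primes in short intervals is needed in this subsection. For any $\sigma$ and $y$, put
$$S_p=\sigma\bigl((B_p-\one_{p\le y})\xi_p+B_pM_p\log p\bigr)\ge0,$$
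so that
\begin{equation}\label{eq:S}
S:=\sum_pS_p=\sigma\Bigl(\log\n-\omega(\n)\log y-\sum_{p\le y}\xi_p\Bigr).
\end{equation}

\begin{lemma}\label{lem:mgf}
For $\sigma\ge4$, $y>0$ and real $|u|\le1/4$, we have
$$\E S\ll1+y/\sigma,\qquad\log\E e^{u(S-\E S)}\ll u^2(1+y/\sigma).$$
\end{lemma}
\begin{proof}
The variable $S_p$ is a function of the exponent of $p$ in $\n$. The probability of each exponent is proportional to $e^{-S_p}$, and one exponent has $S_p=0$. So each exponent has probability at most $e^{-S_p}$. Summing over exponents, and then extending the sum from primes to all positive integers, we find
$$\sum_p\E\bigl[e^{S_p/2};S_p>0\bigr]\ll\sum_p\bigl(e^{-\sigma|\xi_p|/2}+p^{-\sigma/2}\bigr)\ll1+\frac y\sigma.$$
This gives the first bound. The second follows from independence and
$$\log\E e^{u(S_p-\E S_p)}\le\E\bigl[e^{uS_p}-1-uS_p\bigr]\ll u^2\,\E\bigl[e^{S_p/2};S_p>0\bigr].$$
\end{proof}

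\begin{lemma}\label{lem:top}
If the saddle point satisfies $\sigma>y^{0.45}$, then $R_k(x)\to\infty$.
\end{lemma}
\begin{proof}
Write $\sigma_*$ for the value of $\sigma$ at the saddle point. By Lemma \ref{lem:saddle}(1), $\sigma_*\ge k^{0.45}$. The function $m(\sigma)+k^{0.29}/\sigma$ exceeds $\log x$ at $\sigma_*$, and tends to $\log N_k<\log x$ as $\sigma\to\infty$. We choose $\sigma>\sigma_*$ at which it equals $\log x$, and take $y=y(\sigma)\asymp k\log k$.

Let $X=S-\E S$ and $W=\omega(\n)-k$. By \eqref{eq:S} and Lemma \ref{lem:mgf},
\begin{equation}\label{eq:top}
\sigma\log(\n/x)=X-k^{0.29}+W\sigma\log y,\qquad\E e^{uX}\le\exp(u^2k^{0.56})\quad(|u|\le1/4).
\end{equation}

If a finite sum of independent Bernoulli variables has an integer mean, then that mean is a mode \cite{Dar64}. The same holds for $\sum B_p$: replace a far tail by one Bernoulli variable with the same mean, and pass to the limit. Since $\E W^2\le k$, Chebyshev's inequality then gives $\PP(W=0)\gg k^{-1/2}$. Taking $u=\pm k^{-0.28}$ in \eqref{eq:top} gives $\PP(|X|>k^{0.29})\le2\exp(1-k^{0.01})$. Hence
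$$P_k\ge\exp(-2k^{0.29})\,\PP\bigl(W=0,\ |X|\le k^{0.29}\bigr)\ge\exp(-3k^{0.29}).$$

On the other hand, $(\n/x)^\sigma\one_{\n\le x}\le(\n/x)^{u\sigma}$ for every $u\le1$. We take $u=\mp k^{-0.12}$ on the event $W=\pm1$. As $\sigma\log y\ge k^{0.45}$, \eqref{eq:top} gives
$$P_{k\pm1}\le\exp\bigl(k^{0.32}+k^{0.17}-k^{0.33}\bigr).$$
The lemma now follows from \eqref{eq:RP}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}(2)}
If the statement is false, there is a sequence satisfying \eqref{eq:seq} along which
\begin{equation}\label{eq:contra}
\limsup\ kL\,(R_k(x)-1)\le0.
\end{equation}
By Lemma \ref{lem:top}, all but finitely many of its terms satisfy \eqref{eq:bulk}. We may therefore apply Lemma \ref{lem:second}. The inequality between the arithmetic and geometric means gives
$$\frac{P_{k-1}P_{k+1}}{P_k^2}\le\Bigl(1-\frac D2\Bigr)^2\le e^{-D}.$$
Recall that $V\le k$, $w\to\infty$ and $V\ll wL$. Along a subsequence, \eqref{eq:RP} now yields
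$$R_k(x)-1\ge\log R_k(x)\ge\frac1V+\frac{cw}{V^2}-\frac1k-\frac1{k^2}\ge\frac{cw-1}{V^2}\gg\frac1{kL}.$$
This contradicts \eqref{eq:contra}, and proves part (2). Taking $C=C_0$ in part (1) completes the proof of Theorem \ref{thm:1}. \qed

\section{On Theorem \ref{thm:2} and the scope of Theorem \ref{thm:1}}
\subsection{Proof of Theorem \ref{thm:2}}
The hypotheses imply \eqref{eq:seq}. Put $\rho=y^\sigma$. In the variables $(\log\rho,\sigma)$, the function $\log(G(\rho,\sigma)\rho^{-k}x^\sigma)$ has gradient $(\E\,\omega(\n)-k,\ \log x-\E\log\n)$. Its Hessian is the covariance matrix of $(\omega(\n),-\log\n)$, which is positive definite. So its unique minimum is at the saddle point of Lemma \ref{lem:saddle}.

We claim that \eqref{eq:bulk} holds. Suppose instead that $\sigma>y^{0.45}$ along a subsequence. Since
$$\log N_k-k\log y=\sum_{p\mid N_k}\xi_p\ge\sum_{p\le y}\xi_p,$$
formula \eqref{eq:S} gives $\sigma\log(x/N_k)\le\E S$. By Lemmas \ref{lem:mgf} and \ref{lem:saddle}(1),
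$$(K-k)\log k\le\log(x/N_k)\ll1+y/\sigma^2\ll(k\log k)^{1/10}.$$
Thus $K-k=o(K^{1/10})$, contrary to the hypothesis.

Every subsequence therefore has a further subsequence along which \eqref{eq:I0} holds. There \eqref{eq:logn} gives $\Delta\sim\ell^2Vw(d-r^2)$, so \eqref{eq:I0} says that $2\pi\sigma\sqrt\Delta\,P_k\to1$. This limit then holds along the whole sequence, and the theorem follows from \eqref{eq:P}. \qed

\subsection{Counting with multiplicity}
Theorem \ref{thm:1} does not extend to the number $\Omega(n)$ of prime factors counted with multiplicity. Take $x=2^m$ with $m\ge5$. An integer with a given value of $\Omega$ is determined by its odd part, and the possibilities for $n\le x$ are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\Omega(n)$ & $m-2$ & $m-1$ & $m$\\
\hline
odd part of $n$ & $1,3,5,7,9,15,27$ & $1,3$ & $1$\\
\hline
number of $n\le x$ & $7$ & $2$ & $1$\\
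\hline
\end{tabular}
\end{center}
Since $2^2<7\cdot1$, log-concavity fails for arbitrarily large $x$.

\begin{remark}
We have not computed how large $x$ must be in Theorem \ref{thm:1}. Our argument does not decide whether $\pi_k(x)$ is log-concave in $k$ for every $x\ge1$.
\end{remark}

\end{document}
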